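\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\title{Zeros of zeta polynomials of even formal weight enumerators and a conjecture of Chinen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a formal weight enumerator with even weights that is invariant or anti-invariant under the MacWilliams transform with parameter $q$. For $q=\sec^2(\pi/h)$, where $h\ge3$ is an integer, we give a sharp lower bound for the number of zeros of its zeta polynomial on the circle $|T|=q^{-1/2}$. It follows that every extremal enumerator with such a $q$ satisfies the Riemann hypothesis, with simple zeros. For every other $q$, only finitely many extremal enumerators satisfy it. This proves a conjecture of Chinen and accounts for his counterexamples. The bound also shows that the zeta polynomial of any binary self-dual code of length $n$ has at least $n/2-2$ zeros on the critical circle. The proof moves the circle to the real line by a rational substitution and finds alternating values of a Mellin transform at equally spaced nodes.
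\end{abstract}

\section{Introduction}

This paper determines the parameters $q$ for which all extremal formal
weight enumerators with even weights satisfy the Riemann hypothesis.
The positive half of the answer comes from a zero count that holds for
every enumerator, extremal or not.

Duursma~\cite{Duursma99,Duursma01} attached a zeta polynomial to a
linear code. He asked whether extremal weight enumerators satisfy the
analogue of the Riemann hypothesis~\cite[Open Problem~4.2]{DuursmaRH},
and proved that they do in Type~IV when the length is divisible by
$6$~\cite{Duursma03}. Okuda~\cite{Okuda} added the lengths
$n\equiv4\pmod6$.

Chinen~\cite{Chinen05,ChinenConstruction} extended the theory to
anti-invariant polynomials of the kind introduced by
Ozeki~\cite{Ozeki}, and allowed $q$ to be real. He found that the
answer depends on $q$. His extremal enumerators of lowest degree
satisfy the Riemann hypothesis for $q=4-2\sqrt2$, $2-2\sqrt5/5$ and
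$8-4\sqrt3$, and violate it for the conjugate
values~\cite[Section~5]{ChinenConstruction}; see
also~\cite{ChinenInvariant}. He conjectured that it holds for all
extremal anti-invariant enumerators with $q=2$ or
$q=4$~\cite[Conjecture~3.7]{ChinenFamilies}. The same paper treats
$q=4/3$, where Duursma's differential operators appear not to apply,
and proves a Mallows--Sloane bound there, in the anti-invariant case
for $n\equiv6\pmod{12}$. Yamagishi~\cite{Yamagishi} described the
possible values of $q$ by Chebyshev polynomials. Kaneko and
Yamagishi~\cite{KanekoYamagishi} computed the zeta polynomials in one
family of Chinen's enumerators and gave a criterion for the Riemann
hypothesis in that family. We understand it to consist of the
generators of lowest degree, and we claim nothing new for those.

Fix a real number $q>0$ with $q\ne1$, and put
\[
W^\sigma(x,y)=W\!\left(\frac{x+(q-1)y}{\sqrt q},\frac{x-y}{\sqrt q}\right).
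\]
By an \emph{enumerator} of degree $n$ and sign $\varepsilon=\pm1$ we
mean a real polynomial
\[
W(x,y)=x^n+\sum_{i=d}^nA_ix^{n-i}y^i,\qquad d\ge2,\quad A_d\ne0,
\]
that is even in $y$ and satisfies $W^\sigma=\varepsilon W$. It is
\emph{extremal} if $d$ is as large as possible for the given $q$, $n$
and $\varepsilon$. Its \emph{zeta polynomial} is the unique polynomial
$P(T)$ of degree at most $n-d$ for which
\begin{equation}\label{eq:zeta}
[T^{n-d}]\,Z(T)\bigl(y+(x-y)T\bigr)^n=\frac{W(x,y)-x^n}{q-1},
\qquad Z(T)=\frac{P(T)}{(1-T)(1-qT)}.
\end{equation}
This polynomial is real, and it satisfies
(see~\cite{Duursma01} and~\cite[Section~4]{ChinenConstruction})
\begin{equation}\label{eq:FE}
\deg P=n+2-2d,\qquad
P(T)=\varepsilon\,(\sqrt q\,T)^{n+2-2d}P\!\left(\frac1{qT}\right).
\end{equation}
The \emph{Riemann hypothesis} for $W$ states that all zeros of $P$ lie
on the \emph{critical circle} $|T|=q^{-1/2}$.

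We begin with the zero count. For an integer $h\ge3$, put
\[
d^*=\begin{cases}
2\lfloor n/(2h)\rfloor+2,&\varepsilon=1,\\
2\lfloor (n-h)/(2h)\rfloor+2,&\varepsilon=-1.
\end{cases}
\]

\begin{theorem}\label{thm:count}
Let $h\ge3$ and $q=\sec^2(\pi/h)$. The zeta polynomial of every
enumerator of degree $n$ and sign $\varepsilon$ has at least
$n+2-2d^*$ distinct zeros on the critical circle. These can be chosen
in the half-plane $\re T\le1/q$, apart from the zero $T=q^{-1/2}$ when
$\varepsilon=-1$.
\end{theorem}

The weight enumerator of a binary self-dual code is an enumerator with
$h=4$ and $\varepsilon=1$. Hence the zeta polynomial of any such code,
whose degree is at most $n-2$, has at least
$n-4\lfloor n/8\rfloor-2\ge n/2-2$ zeros on the critical circle. For
Hermitian self-dual codes over $\mathbb F_4$ we have $h=3$, and the
bound is $n-4\lfloor n/6\rfloor-2$.

Comparing Theorem~\ref{thm:count} with the degree in \eqref{eq:FE}
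gives both a Mallows--Sloane bound and the Riemann hypothesis.

\begin{theorem}\label{thm:RH}
Let $h\ge3$ and $q=\sec^2(\pi/h)$. Every enumerator satisfies
$d\le d^*$. Every extremal enumerator has $d=d^*$ and satisfies the
Riemann hypothesis, and the zeros of its zeta polynomial are simple.
\end{theorem}

The cases $h=3,4$ with $\varepsilon=-1$ are Chinen's conjecture. The
case $h=6$ is $q=4/3$, and $h=8,10,12$ give the three irrational
values listed above. The classical Types~I and~IV occur as $h=4,3$
with $\varepsilon=1$, but our concern is the dependence on $q$ and
$\varepsilon$. We next show that no other parameter behaves in this
way.

\begin{theorem}\label{thm:failure}
Suppose that $q$ is not of the form $\sec^2(\pi/h)$ with an integer
$h\ge3$. Then only finitely many extremal enumerators satisfy the
Riemann hypothesis. If moreover $q>1$, there is a constant $\gamma>1$
such that the zeta polynomial of every extremal enumerator of
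sufficiently large degree $n$ has a zero with $|T-1|\le\gamma^{-n}$.
\end{theorem}

Theorems~\ref{thm:RH} and~\ref{thm:failure} cover all $q$ and both
signs for even weights. Enumerators with weights divisible by $3$ or
$4$ have their own notion of extremality, which we do not treat.

Our passage to the real line follows Zhang's work on thagomizer
matroids~\cite{Zhang}. He passes between real zeros and palindromic
polynomials on the unit circle by a rational substitution. He then
counts zeros from alternating signs at equally spaced nodes that serve
a whole pencil at once. We use such a substitution in the opposite
direction. The signs of the transformed function are not directly
accessible, but its Mellin transform takes the values $\pm\pi2^{-n}$
alternately at nodes that do not depend on the enumerator. Some nodes
are missing. We deal with them by Descartes' rule and a cyclic
variation-diminishing argument of the kind studied by Mairhuber,
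Schoenberg, and Williamson~\cite{MSW}. Section~\ref{sec:circle} proves
Theorems~\ref{thm:count} and~\ref{thm:RH}, and
Section~\ref{sec:failure} proves Theorem~\ref{thm:failure}.

\section{Zeros on the critical circle}\label{sec:circle}

We first describe the enumerators and write the zeta function as an
integral. These two lemmas hold for all $q$ and are used again in
Section~\ref{sec:failure}. We then transform the zeta function,
evaluate its Mellin transform, and count sign changes.

\subsection{Enumerators and their zeta functions}

Put
\[
\xi=x+\sqrt{1-q}\,y,\qquad \eta=x-\sqrt{1-q}\,y,\qquad
\alpha=\frac{1+\sqrt{1-q}}{\sqrt q}.
\]
Then $\xi^\sigma=\alpha\eta$ and $\eta^\sigma=\alpha^{-1}\xi$. If
$q<1$, then $\alpha>1$. If $q>1$, we write $q=\sec^2\phi$ with
$0<\phi<\pi/2$ and take $\sqrt{1-q}=\ii\tan\phi$, so that
$\alpha=e^{\ii\phi}$. In that case we also set
\begin{equation}\label{eq:w}
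w(\theta)=W(\cos\theta,\sin\theta\cot\phi),\qquad
\Delta(\theta)=w(\theta)-\cos^n\theta.
\end{equation}
In these coordinates $\sigma$ acts by $\theta\mapsto\phi-\theta$, and
$d$ is the order of vanishing of $\Delta$ at $0$. The following
description is close to those in~\cite{ChinenConstruction,Yamagishi}.

\begin{lemma}\label{lem:space}
Suppose that an enumerator of degree $n$ and sign $\varepsilon$ exists.
\begin{enumerate}
\item[\rm(i)] If $\alpha$ is not a root of unity, then $\varepsilon=1$
and the only such enumerator is $(x^2+(q-1)y^2)^{n/2}$.
\item[\rm(ii)] Let $\phi=\pi l/h$ with $\gcd(l,h)=1$. There are
integers $L\ge0$ and $0\le\nu\le h-1$ with
\[
n=hL+2\nu,\qquad \varepsilon=(-1)^{lL},
\]
such that the enumerators of degree $n$ and sign $\varepsilon$ are
exactly the polynomials
\begin{equation}\label{eq:Wxi}
W=\sum_{j=0}^Lc_j\,\xi^{\nu+hj}\eta^{n-\nu-hj},\qquad
c_j=c_{L-j}\in\mathbb R,\quad \sum_jc_j=1.
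\end{equation}
Exactly one of them has $d\ge2\lfloor L/2\rfloor+2$, and it is the
extremal one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=\sum_ba_b\xi^b\eta^{n-b}$. The polynomial $W$ is real and even
in $y$ exactly when $a_b=a_{n-b}\in\mathbb R$. In that case
$W^\sigma=\varepsilon W$ says that $\alpha^{2b-n}=\varepsilon$ whenever
$a_b\ne0$. This proves (i).

In case (ii), the condition is that $2b-n=hm$ for an integer $m$ with
$(-1)^{lm}=\varepsilon$. One of $h$ and $l$ is odd, so the integers $m$
with $hm\equiv n\pmod2$ and $(-1)^{lm}=\varepsilon$ form one parity
class. Let $L$ be the largest of them with $hL\le n$. This gives
\eqref{eq:Wxi}, since the coefficient of $x^n$ is $\sum_jc_j$.

Let $k=\lfloor L/2\rfloor$. The functions
$w(\theta)=\sum_jc_je^{\ii h(2j-L)\theta}$ with $c_j=c_{L-j}$ form the
space with basis $\cos^{L-2k}(h\theta)\sin^{2j}(h\theta)$,
$0\le j\le k$. These basis elements vanish to orders $0,2,\ldots,2k$
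at the origin. Hence exactly one $w$ satisfies
$\Delta(\theta)=O(\theta^{2k+2})$.
\end{proof}

For an enumerator $W$, define
\begin{equation}\label{eq:Lambda}
\Lambda(T)=(n+1)\int_0^1W(1-s+sT,\,sT)\,ds.
\end{equation}

\begin{lemma}\label{lem:integral}
One has
\begin{equation}\label{eq:integral}
(q-1)T^dZ(T)=\Lambda(T)-\frac1{1-T}
+\frac{\varepsilon q^{n/2+1}T^{n+1}}{1-qT}.
\end{equation}
\end{lemma}

\begin{proof}
Write $(q-1)T^dZ(T)=\sum_{j\ge0}f_jT^j$. By \eqref{eq:zeta},
\begin{equation}\label{eq:moments}
W=\sum_{j=0}^n\binom nj(1+f_j)(x-y)^{n-j}y^j.
\end{equation}
The beta integral therefore gives
$\Lambda(T)=\sum_{j=0}^n(1+f_j)T^j$. Since $\sigma$ interchanges $x-y$
and $\sqrt q\,y$, we have
$1+f_{n-j}=\varepsilon q^{n/2-j}(1+f_j)$. As $f_0=f_1=0$, the formula
$f_j=\varepsilon q^{j-n/2}-1$ holds for $j=n-1$ and $j=n$. It extends
to all $j>n$, because $\deg T^dP(T)\le n$ gives
$f_j=(q+1)f_{j-1}-qf_{j-2}$ for these $j$. Summing the series yields
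\eqref{eq:integral}.
\end{proof}

\subsection{The transformed zeta function}

For the rest of this section, let $\phi=\pi/h$ with $h\ge3$, and let
$W$ be any enumerator. We keep the integers $L$ and $\nu$ of
Lemma~\ref{lem:space}. Then $\varepsilon=(-1)^L$,
$\varepsilon\alpha^n=\alpha^{2\nu}$ and
$d^*=2\lfloor L/2\rfloor+2$. We make the substitution
\begin{equation}\label{eq:subst}
U=1-\alpha z,\qquad V=1-\bar\alpha z,\qquad
t=\frac{\alpha V}{U}=\frac{\alpha-z}{1-\alpha z},\qquad
T=\frac{t}{\sqrt q}.
\end{equation}
It maps $\mathbb R\cup\{\infty\}$ bijectively onto the critical circle.
For real $z$ we have $\re t=\cos\phi-2z\sin^2\phi/|U|^2$. Thus
$(0,\infty)$ corresponds to the open arc $\re T<1/q$, whose endpoints
are $\alpha^{\pm1}/\sqrt q$. The point $z=1$ corresponds to
$T=-q^{-1/2}$, and $z\mapsto1/z$ corresponds to complex conjugation on
the circle. Direct calculation gives
\begin{equation}\label{eq:factors}
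1-T=-\ii\sin\phi\,\frac{\alpha+z}{U},\qquad
1-qT=-\ii\tan\phi\,\frac{1+\alpha z}{U}.
\end{equation}
Define
\begin{equation}\label{eq:F}
\Omega(z)=\frac{\alpha^{-\nu}\sin\phi}{UV^{n+1}},\qquad
F(z)=\Omega(z)\,(q-1)T^dZ(T).
\end{equation}
The rational function $F$ has no real poles and is $O(z^{-n-2})$ at
infinity. Its order of vanishing at a real point $z$ is the
multiplicity of $T(z)$ as a zero of $P$.

\begin{lemma}\label{lem:K}
There are real numbers $b_1,\ldots,b_{n+1}$ such that
\begin{equation}\label{eq:K}
F(z)=\frac{\alpha^{\nu+1}K(\alpha z)-\alpha^{-\nu-1}K(\bar\alpha z)}{2\ii},
\qquad
K(z)=\sum_{m=1}^{n+1}\frac{b_m}{(1-z)^m}-\frac{2^{-n}}{1+z}.
\end{equation}
In particular, $F$ is real on the real axis.
\end{lemma}

\begin{proof}
Denote the expression for $F$ in \eqref{eq:K} by $\mathcal S[K]$. We
multiply \eqref{eq:integral} by $\Omega$ and treat the terms separately.
It suffices to consider small $|z|$.

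At the point $(x,y)=(1-s+sT,sT)$ we have $\xi=1-s+st\alpha$ and
$\eta=1-s+st\bar\alpha$. Put $\zeta=\bar\alpha\xi/\eta$, which moves
from $\bar\alpha$ to $\alpha$ as $s$ moves from $0$ to $1$. From
\eqref{eq:subst} we obtain
\[
\eta=\frac{V}{1-z\zeta},\qquad
ds=\frac{U\eta^2}{2\ii V\sin\phi}\,d\zeta.
\]
Hence, for $b=\nu+hj$,
\begin{align*}
\Omega(z)\int_0^1\xi^b\eta^{n-b}\,ds
&=\frac{\alpha^{b-\nu}}{2\ii}\int_{\bar\alpha}^{\alpha}
\frac{\zeta^b\,d\zeta}{(1-z\zeta)^{n+2}}\\
&=\sum_{r\ge0}\binom{n+1+r}{r}
\frac{\sin((\nu+1+r)\phi)}{r+b+1}\,z^r,
\end{align*}
where we used $\alpha^{b-\nu}=(-1)^j$. By \eqref{eq:Wxi}, it follows
that $\Omega\Lambda=\mathcal S[K_0]$ with
\[
K_0(z)=\sum_{r\ge0}E(r)z^r,\qquad
E(r)=\frac{(r+1)\cdots(r+n+1)}{n!}\sum_{j=0}^L\frac{c_j}{r+\nu+hj+1}.
\]
Each denominator cancels against a factor of the product, so $E$ is a
real polynomial of degree at most $n$. Thus $K_0$ is a real linear
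combination of the functions $(1-z)^{-m}$, $1\le m\le n+1$.

Let $K_1(z)=2(1-z)^{-n-1}(1+z)^{-1}$. By \eqref{eq:factors} and
$\varepsilon\alpha^n=\alpha^{2\nu}$,
\[
-\frac{\Omega}{1-T}=\frac{\alpha^{-\nu-1}K_1(\bar\alpha z)}{2\ii},
\qquad
\Omega\,\frac{\varepsilon q^{n/2+1}T^{n+1}}{1-qT}
=-\frac{\alpha^{\nu+1}K_1(\alpha z)}{2\ii}.
\]
Therefore $F=\mathcal S[K_0-K_1]$. The principal part of $K_1$ at $-1$
is $2^{-n}/(1+z)$, and partial fractions give \eqref{eq:K}.
\end{proof}

Only the numbers $b_m$ depend on the enumerator. The next proposition
gives nodes at which their contribution disappears.

\begin{proposition}\label{prop:Mellin}
Let $\lambda$ be an integer not divisible by $h-1$, and suppose that
$s=\nu+1+h\lambda/(h-1)$ lies in $(0,n+2)$. Then
\begin{equation}\label{eq:Mellin}
\int_0^\infty F(z)z^{s-1}\,dz=(-1)^{\nu+1+\lambda}\,\pi2^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
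For $0<s<1$, $m\ge1$ and $|\arg\beta|<\pi$,
\[
\int_0^\infty\frac{z^{s-1}\,dz}{(1+\beta z)^m}
=\beta^{-s}\,\frac{\pi}{\sin\pi s}\binom{m-1-s}{m-1}.
\]
Apply this to \eqref{eq:K} with $\beta=e^{\pm\ii(\phi-\pi)}$ and
$\beta=e^{\pm\ii\phi}$. Writing $\vartheta=(\nu+1-s)\phi$, we find a
polynomial $R$ such that
\begin{equation}\label{eq:MellinAll}
\int_0^\infty F(z)z^{s-1}\,dz
=\frac{\pi}{\sin\pi s}
\bigl(R(s)\sin(\vartheta+\pi s)-2^{-n}\sin\vartheta\bigr).
\end{equation}
The left side is analytic in the strip $0<\re s<n+2$, so
\eqref{eq:MellinAll} holds at every noninteger point of that strip. The
given $s$ is not an integer and satisfies
$\vartheta+\pi s=(\nu+1+\lambda)\pi$. Thus the first term vanishes and
$\sin\vartheta=-(-1)^{\nu+1+\lambda}\sin\pi s$.
\end{proof}

\subsection{A sign-change estimate}

The values in \eqref{eq:Mellin} alternate, except across an omitted
multiple of $h-1$. A direct count of alternations would lose one zero
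at each omission. The periodicity of the omitted set reduces the total
loss to one.

\begin{lemma}\label{lem:signs}
Let $p\ge2$, and let $J$ consist of $M$ consecutive elements of
$\mathbb Z\setminus p\mathbb Z$. Let $f$ be a continuous real function
on $(0,\infty)$ with finitely many zeros. Suppose that, for some
$c\ne0$,
\[
\int_0^\infty f(v)v^\lambda\,dv=c(-1)^\lambda\qquad(\lambda\in J),
\]
with absolutely convergent integrals. Then $f$ changes sign at least
$M-2$ times.
\end{lemma}

\begin{proof}
Suppose that $f$ changes sign exactly at $v_1,\ldots,v_r$, where
$r\le M-3$. We may assume that $f$ is positive near infinity. Every
Laurent polynomial $\psi$ with exponents in $J$ satisfies
\begin{equation}\label{eq:test}
\int_0^\infty f(v)\psi(v)\,dv=c\,\psi(-1).
\end{equation}
If $p=2$, take $\psi=v^{\min J}(v^2-1)^2\prod_j(v^2-v_j^2)$. The left
side of \eqref{eq:test} is then positive and the right side is zero, a
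contradiction.

Now let $p\ge3$, and let $(\lambda_i)_{i\in\mathbb Z}$ list
$\mathbb Z\setminus p\mathbb Z$ in increasing order. By Descartes' rule,
a nonzero combination of $m+1$ powers of $v$ has at most $m$ positive
zeros, counted with multiplicity. Hence, for $0\le m\le r$, there is a
unique combination $\psi_{i,m}$ of
$v^{\lambda_i},\ldots,v^{\lambda_{i+m}}$ that has leading coefficient
$1$ and vanishes at $v_1,\ldots,v_m$. On $(0,\infty)$ it has the sign of
$\prod_{j\le m}(v-v_j)$. Uniqueness gives
\[
\psi_{i+p-1,m}=v^p\psi_{i,m},\qquad
\psi_{i,m+1}=\psi_{i+1,m}-\kappa_{i,m}\psi_{i,m},\qquad
\kappa_{i,m}=\frac{\psi_{i+1,m}(v_{m+1})}{\psi_{i,m}(v_{m+1})}>0.
\]
The numbers $a_{i,m}=(-1)^{i+m}\psi_{i,m}(-1)$ therefore satisfy
\begin{equation}\label{eq:cyclic}
a_{i+p-1,m}=-a_{i,m},\qquad
a_{i,m+1}=a_{i+1,m}+\kappa_{i,m}a_{i,m}.
\end{equation}

Call $m$ \emph{bad} if there are indices $i<i'<i''\le i+p-1$ for which
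$a_{i,m},a_{i',m},a_{i'',m}$ are nonzero and alternate in sign. Since
$r+3\le M$, there are three consecutive indices $i$ for which
$\psi_{i,r}$ has its exponents in $J$. For each of them
$f\psi_{i,r}\ge0$, so \eqref{eq:test} gives $c\,\psi_{i,r}(-1)>0$. As
$p-1\ge2$, this shows that $r$ is bad.

Suppose that $m+1$ is bad, with indices $i<i'<i''$. The first identity
in \eqref{eq:cyclic} excludes $i''=i+p-1$. By the second identity, we
can choose $j\in\{i,i+1\}$, $j'\in\{i',i'+1\}$ and
$j''\in\{i'',i''+1\}$ so that $a_{j,m},a_{j',m},a_{j'',m}$ have the
same signs as $a_{i,m+1},a_{i',m+1},a_{i'',m+1}$. Then
$j\le j'\le j''\le j+p-1$, and the first two inequalities are strict
because the signs differ. Thus $m$ is bad, and by induction $0$ is bad.

However, $a_{i,0}=(-1)^{i+\lambda_i}$ changes sign from $i$ to $i+1$
only when $\lambda_{i+1}-\lambda_i=2$. This happens exactly once in any
$p-1$ consecutive steps, so $0$ is not bad.
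\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The required number $n+2-2d^*$ equals $n-2L-2$ when $\varepsilon=1$ and
$n-2L$ when $\varepsilon=-1$.

\medskip
\noindent\emph{Step 1: Zeros on the open arc.}
Put $p=h-1$, and let $J$ be the set of integers $\lambda$ allowed in
Proposition~\ref{prop:Mellin}. These are the nonmultiples of $p$ with
\[
-(\nu+1)\frac{h-1}{h}<\lambda<pL+(\nu+1)\frac{h-1}{h}.
\]
If $\nu\le h-2$, the range is $-\nu\le\lambda\le pL+\nu$, and it
contains $L+1$ multiples of $p$. If $\nu=h-1$, the range is
$-p<\lambda<p(L+1)$. Therefore
\begin{equation}\label{eq:M}
M=|J|=\begin{cases}
n-2L,&\nu\le h-2,\\
n-2L-2,&\nu=h-1.
\end{cases}
\end{equation}
Set $v=z^{h/(h-1)}$ and define $f$ by $f(v)\,dv=F(z)z^\nu\,dz$. By
Proposition~\ref{prop:Mellin}, the function $f$ satisfies the
hypotheses of Lemma~\ref{lem:signs}. Hence the number $r$ of sign
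changes of $F$ on $(0,\infty)$ is at least $M-2$. They give $r$
distinct zeros of $P$ on the open arc $\re T<1/q$.

\medskip
\noindent\emph{Step 2: The endpoints of the arc.}
If $\nu=h-1$, then \eqref{eq:K} gives $F(0)=K(0)\sin(h\phi)=0$. Thus
$P$ vanishes at $\alpha/\sqrt q$ and at its conjugate. In both cases of
\eqref{eq:M}, we now have at least $n-2L-2$ distinct zeros on the
closed arc. This proves the theorem for $\varepsilon=1$.

\medskip
\noindent\emph{Step 3: Two more zeros when $\varepsilon=-1$.}
By \eqref{eq:FE}, the polynomial $\mathcal P(t)=P(t/\sqrt q)$ satisfies
$\mathcal P(t)=-t^D\mathcal P(1/t)$, where $D=n+2-2d$. Hence
$\mathcal P(1)=0$, which gives a zero off the closed arc.

Write $\mathcal P(t)=(1+t)^\mu Q(t)$ with $Q(-1)\ne0$. Then
$Q(t)=-t^{D-\mu}Q(1/t)$, and evaluation at $t=-1$ shows that
$\mu\equiv n-1\pmod2$. Since $P$ is real, the sign changes of $F$ at
points $z\ne1$ are paired by $z\mapsto1/z$. It follows that
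$r\equiv\mu\equiv M-1\pmod2$, so the bound in Step~1 improves to
$r\ge M-1$. Altogether we have at least $n-2L$ distinct zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
By \eqref{eq:FE} and Theorem~\ref{thm:count}, we have
$n+2-2d\ge n+2-2d^*$, so $d\le d^*$. By Lemma~\ref{lem:space}, the
extremal enumerator has $d\ge d^*$. For this enumerator, the distinct
zeros supplied by Theorem~\ref{thm:count} are therefore all the zeros
of $P$.
\end{proof}

\begin{remark}
Step~2 shows that $qT^2-2T+1$ divides the zeta polynomial of every
enumerator with $\nu=h-1$. For extremal enumerators with $q=2$ and
$q=4$, this is the factor that appears in the relations between
neighboring degrees in~\cite{Okuda,ChinenFamilies}. At the other end
of the range, the case $L=0$ of Theorem~\ref{thm:RH} shows that
$(x^2+(q-1)y^2)^m$ satisfies the Riemann hypothesis whenever
$q=\sec^2(\pi/h)$ with $h>m$.
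\end{remark}

\section{The remaining values of \texorpdfstring{$q$}{q}}\label{sec:failure}

For $q>1$, we express $P'(1)$ as a weighted integral of the function
$\Delta$ in \eqref{eq:w}. We then determine the sign of $\Delta$ near
the origin and show that the integral is exponentially large. The case
$q<1$ is handled separately at the end.

\subsection{The derivative at \texorpdfstring{$T=1$}{T=1}}

\begin{lemma}\label{lem:derivative}
Let $q>1$. For every enumerator, $P(1)=1$ and
\begin{equation}\label{eq:derivative}
P'(1)=\varepsilon(n+1)I\cot\phi-d+\frac{q-\varepsilon q^{-n/2}}{q-1},
\qquad
I=\int_0^\phi\frac{\Delta(\theta)\,d\theta}{\cos^{n+2}(\phi-\theta)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta(T)=(q-1)T^dP(T)/(qT-1)$. Then \eqref{eq:integral} reads
\[
\frac{1-\Theta(T)}{1-T}
=\Lambda(T)+\frac{\varepsilon q^{n/2+1}T^{n+1}}{1-qT}.
\]
Letting $T\to1$ gives $P(1)=\Theta(1)=1$ and
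\[
P'(1)+d-\frac q{q-1}=\Theta'(1)
=\Lambda(1)-\frac{\varepsilon q^{n/2+1}}{q-1}.
\]
We evaluate $\Lambda(1)=(n+1)\int_0^1W(1,s)\,ds$ using
$W=\varepsilon(x^n)^\sigma+\varepsilon(W-x^n)^\sigma$. The first
summand contributes $\varepsilon(q^{n/2+1}-q^{-n/2})/(q-1)$. At
$s=\tan\theta\cot\phi$, the second summand equals
$\varepsilon\Delta(\phi-\theta)\sec^n\theta$, so it contributes
$\varepsilon(n+1)I\cot\phi$.
\end{proof}

\subsection{The sign of the remainder}

In the variable $\tan\theta$, the sign of $\Delta$ is controlled by a
series with nonnegative coefficients. Positivity of this kind also
underlies the classical proof of the Mallows--Sloane
bound~\cite{MallowsSloane}.

\begin{lemma}\label{lem:remainder}
Let $\phi=\pi l/h$ with $\gcd(l,h)=1$, let $W$ be extremal, and put
$\tau=\pi/(2h)$. Then $(-1)^L\Delta$ is nonnegative on $[0,2\tau]$ and
nondecreasing on $[0,\tau]$. Moreover,
\begin{align}
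(-1)^L\Delta(\theta)&\ge-2&&(\theta\in\mathbb R),\label{eq:crude}\\
(-1)^L\Delta(2\tau-\delta)&\ge\cos^n\delta-2\cos^n\tau
&&(0\le\delta\le\tau).\label{eq:peak}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal D=\prod_{j=0}^L\bigl(\frac d{d\theta}-\ii h(2j-L)\bigr)$.
Its kernel is spanned by the functions
$\cos^{L-j}(h\theta)\sin^j(h\theta)$, $0\le j\le L$, and contains $w$.
By Lemma~\ref{lem:space}, $\Delta=O(\theta^{L+1})$. Variation of
constants therefore gives
\begin{equation}\label{eq:Green}
\Delta(\theta)=-\frac1{h^LL!}\int_0^\theta
\sin^L\bigl(h(\theta-\theta')\bigr)\,(\mathcal D\cos^n)(\theta')\,d\theta'.
\end{equation}
For every entire function $g$,
\[
(\mathcal Dg)(\theta)=h^{L+2}(L+1)!\,
\Res_{\vartheta=0}\frac{g(\theta+\vartheta)}{\sin^{L+2}(h\vartheta)}.
\]
Indeed, the right side is a monic differential operator of order $L+1$
with constant coefficients. It annihilates the kernel of $\mathcal D$,
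because that kernel is invariant under translation and each function
$\cot^{L-j}(h\vartheta)\csc^2(h\vartheta)$ has residue zero.

Take $g=\cos^n$ and substitute $u=\tan\vartheta$. Since
\[
\sin h\vartheta=hu\cos^h\vartheta
\prod_{1\le j<h/2}\bigl(1-u^2\cot^2(j\pi/h)\bigr)
\]
and $n=hL+2\nu$, we obtain
\[
(\mathcal D\cos^n)(\theta)=(L+1)!\,\cos^n\theta\;[u^{L+1}]\,
\frac{(1-u\tan\theta)^n\,(1+u^2)^{h-\nu-1}}
{\prod_{1\le j<h/2}\bigl(1-u^2\cot^2(j\pi/h)\bigr)^{L+2}}.
\]
As $\nu\le h-1$, the factors other than $(1-u\tan\theta)^n$ form an
even series with nonnegative coefficients. Hence
$(-1)^{L+1}\mathcal D\cos^n\ge0$ on $[0,\pi/2)$. The first two
assertions now follow from \eqref{eq:Green}.

The function $w$ is even and satisfies
$w(2\tau-\theta)=(-1)^Lw(\theta)$. If $L$ is even, then
$w\ge\cos^n\theta$ on $[0,\tau]$, and so $w\ge0$ everywhere. If $L$ is
odd, then $w(\tau)=0$, and monotonicity gives
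$0\le\cos^n\theta-w(\theta)\le\cos^n\tau$ on $[0,\tau]$. In that case
$|w|\le1$ everywhere. Both cases yield \eqref{eq:crude}, as well as
$w(\delta)\ge\cos^n\delta-\cos^n\tau$ for $0\le\delta\le\tau$. Finally,
\[
(-1)^L\Delta(2\tau-\delta)=w(\delta)-(-1)^L\cos^n(2\tau-\delta),
\]
and $2\tau-\delta\ge\tau$. This proves \eqref{eq:peak}.
\end{proof}

\subsection{Zeros off the critical circle}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Each degree has at most two extremal enumerators, so it suffices to
consider large $n$.

\medskip
\noindent\emph{Step 1: The case $q>1$.}
We claim that $|I|$ grows exponentially with $n$. If $\phi/\pi$ is
irrational, then $w=1$ by Lemma~\ref{lem:space}. Thus $\Delta\ge0$, and
for large $n$ the interval $[\phi/4,\phi/2]$ gives
$I\ge(\phi/8)\sec^n(\phi/2)$.

Otherwise $\phi=\pi l/h$ with $\gcd(l,h)=1$ and $l\ge2$, so that
$\phi'=\phi-2\tau$ is positive. We split the integral $I$ at $2\tau$.
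Lemma~\ref{lem:remainder} gives
\[
(-1)^LI\ge\int_{\tau/4}^{\tau/2}
\frac{\cos^n\delta-2\cos^n\tau}{\cos^{n+2}(\phi'+\delta)}\,d\delta
-2\phi'\sec^{n+2}\phi'.
\]
For large $n$, the numerator is at least $\frac12\cos^n\delta$ on the
interval of integration. On the same interval,
\[
\frac{\cos\delta}{\cos(\phi'+\delta)}
=\frac1{\cos\phi'-\sin\phi'\tan\delta}
\ge\gamma_0:=\frac1{\cos\phi'-\sin\phi'\tan(\tau/4)}>\sec\phi'>1.
\]
Therefore $(-1)^LI\ge(\tau/8)\gamma_0^n-2\phi'\sec^{n+2}\phi'$, which
proves the claim.

By Lemma~\ref{lem:derivative}, $|P'(1)/P(1)|$ grows exponentially as
well. This quotient is the sum of $(1-T_j)^{-1}$ over the at most $n$
zeros $T_j$ of $P$. Hence some zero satisfies $|T_j-1|\le\gamma^{-n}$
for a constant $\gamma>1$ and all large $n$. For large $n$, that zero
is off the critical circle.

\medskip
\noindent\emph{Step 2: The case $q<1$.}
By Lemma~\ref{lem:space}, we have $d=2$ and
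\[
W=\bigl((x-y)^2+2(x-y)y+qy^2\bigr)^{n/2}.
\]
Comparison with $x^n=((x-y)+y)^n$ shows that $0\le1+f_j\le1$ in
\eqref{eq:moments}. Thus $|\Lambda|\le2$ on $|T|=1/2$, and
\eqref{eq:integral} bounds $P$ on this circle uniformly in $n$. Also,
$\binom n2f_2=A_2=(q-1)n/2$ gives $P(0)=1/(n-1)$.

Suppose that the Riemann hypothesis holds for infinitely many $n$. For
these $n$, the functions $u_n(T)=n^{-1}\log|P(T)/P(0)|$ are harmonic on
the disk $|T|<q^{-1/2}$, and they lie between $\log(1-\sqrt q\,|T|)$
and $\log2$. A subsequence therefore converges locally uniformly to a
harmonic function $u$. The preceding bounds give $u\le0=u(0)$ on
$|T|\le1/2$. By the maximum principle, $u$ vanishes identically.

Now fix $T_0$ with $1<T_0<q^{-1/2}$. At $T_0$, the integrand in
\eqref{eq:Lambda} is the power $n/2$ of the positive function
$(1-s)^2+2s(1-s)T_0+qs^2T_0^2$, which exceeds $1$ for small $s>0$.
Hence $\Lambda(T_0)$ grows exponentially, while the other two terms on
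the right of \eqref{eq:integral} stay bounded. It follows that
$u(T_0)>0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chinen05}
K. Chinen,
\newblock Zeta functions for formal weight enumerators and the extremal property,
\newblock \emph{Proc. Japan Acad. Ser. A Math. Sci.} \textbf{81} (2005), no.~10, 168--173.

\bibitem{ChinenConstruction}
K. Chinen,
\newblock Construction of divisible formal weight enumerators and extremal polynomials not satisfying the Riemann hypothesis,
\newblock arXiv:1709.03380, 2017.

\bibitem{ChinenInvariant}
K. Chinen,
\newblock Extremal invariant polynomials not satisfying the Riemann hypothesis,
\newblock arXiv:1709.03389, 2017.

\bibitem{ChinenFamilies}
K. Chinen,
\newblock On some families of certain divisible polynomials and their zeta functions,
\newblock \emph{Tokyo J. Math.} \textbf{43} (2020), no.~1, 1--23.
Statements are quoted from the preprint version, arXiv:1709.03396.

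\bibitem{Duursma99}
I. Duursma,
\newblock Weight distributions of geometric Goppa codes,
\newblock \emph{Trans. Amer. Math. Soc.} \textbf{351} (1999), no.~9, 3609--3639.

\bibitem{Duursma01}
I. Duursma,
\newblock From weight enumerators to zeta functions,
\newblock \emph{Discrete Appl. Math.} \textbf{111} (2001), 55--73.

\bibitem{DuursmaRH}
I. Duursma,
\newblock A Riemann hypothesis analogue for self-dual codes,
\newblock \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} \textbf{56} (2001), 115--124.

\bibitem{Duursma03}
I. Duursma,
\newblock Extremal weight enumerators and ultraspherical polynomials,
\newblock \emph{Discrete Math.} \textbf{268} (2003), 103--127.

\bibitem{KanekoYamagishi}
N. Kaneko and M. Yamagishi,
\newblock On the Riemann hypothesis for a certain family of formal weight enumerators,
\newblock \emph{Kyushu J. Math.} \textbf{76} (2022), no.~2, 441--450.

\bibitem{MSW}
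J. C. Mairhuber, I. J. Schoenberg, and R. E. Williamson,
\newblock On variation diminishing transformations on the circle,
\newblock \emph{Rend. Circ. Mat. Palermo (2)} \textbf{8} (1959), 241--270.

\bibitem{MallowsSloane}
C. L. Mallows and N. J. A. Sloane,
\newblock An upper bound for self-dual codes,
\newblock \emph{Information and Control} \textbf{22} (1973), 188--200.

\bibitem{Okuda}
T. Okuda,
\newblock Relation between zeta polynomials and differential operators on some invariant rings (in Japanese),
\newblock \emph{RIMS K\^oky\^uroku Bessatsu} \textbf{B20} (2010), 57--69.

\bibitem{Ozeki}
M. Ozeki,
\newblock On the notion of Jacobi polynomials for codes,
\newblock \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{121} (1997), 15--30.

\bibitem{Yamagishi}
M. Yamagishi,
\newblock Formal weight enumerators and Chebyshev polynomials,
\newblock \emph{Appl. Algebra Engrg. Comm. Comput.} \textbf{33} (2022), 551--568.

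\bibitem{Zhang}
P. B. Zhang,
\newblock Real-rootedness of Kazhdan--Lusztig and $Z$-polynomials of thagomizer matroids and graphic matroids of $K_{2,n}$,
\newblock arXiv:2608.02303, 2026.

\end{thebibliography}
\end{document}
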